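\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[The gap theorem for nonsymmetric operators]{A short proof of the eigenvalue gap theorem for nonsymmetric elliptic operators on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\maketitle

\setcounter{secnumdepth}{1}
\setcounter{section}{-1}

\section{\bf Introduction}

Andrews and Clutterbuck [AC] proved the sharp lower bound $3\pi^2/D^2$ for the fundamental gap of a Schr\"odinger operator with convex potential on a convex domain of diameter $D$. Their tool is a maximum principle for functions of two points. Ni [N1] gave an elliptic version of the argument, and Gong, Li and Luo [GLL] gave a probabilistic one. Wolfson [W] extended the method to operators that are not symmetric. Here we give a short proof of his theorem, with explicit constants and under weaker hypotheses.

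Throughout, $\Omega\subset\R^n$ is a bounded convex domain with smooth boundary and diameter $D$, and $\rho(x)=\dist(x,\partial\Omega)$. We study the Dirichlet problem $Lu=-\lambda u$ for
\[
Lu=\Delta u-B\cdot\nabla u-cu,
\]
where $B=(b^i)\in C^3(\bar\Omega)$ and $c\in C^2(\bar\Omega)$ are real. The principal eigenvalue is denoted by $\lambda_0$ and its positive eigenfunction by $u_0$. The other eigenvalues may be complex. For $\sigma>0$, let $\mu_0<\mu_1$ be the two lowest eigenvalues of
\begin{equation}\label{SL}
w''+\sigma|s|\,w=-\mu w\quad\text{on }[-\tfrac D2,\tfrac D2],\qquad w(\pm\tfrac D2)=0 .
\end{equation}
Wolfson assumes that $\Omega$ is strictly convex, that $c\ge0$, and that the one-form $\beta=\sum b^i\,dx_i$ satisfies
\begin{equation}\label{curl}
|d\beta|\le K\rho .
\end{equation}
His main theorem [W, Theorem 0.1] is that every eigenvalue $\lambda\neq\lambda_0$ satisfies $\Real\lambda-\lambda_0>\frac14(\mu_1-\mu_0)$, for some $\sigma$ depending on $\|B\|_{C^2}$, $\|\Delta B\|_{C^1}$, $\|c\|_{C^2}$, $K$ and $u_0$. This is contained in the following statement.

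\begin{thm}\label{main}
Set
\begin{equation}\label{M}
M=\sup_\Omega|B|+3\,\sup_\Omega|\nabla^2u_0|\;\sup_\Omega\frac{\rho}{u_0}
\end{equation}
and $\sigma=\max\{4M^2/D,\;10^8/D^3\}$. Then every Dirichlet eigenvalue $\lambda\ne\lambda_0$ of $L$ satisfies
\begin{equation}\label{gap}
\Real\lambda-\lambda_0\;>\;D^{-2}e^{-MD/2}\;\ge\;\mu_1-\mu_0\;>\;0 .
\end{equation}
\end{thm}

Strict convexity, the sign of $c$, condition \eqref{curl} and the factor $\frac14$ are not needed. We check at the end of Section 2 that $M$ is controlled by the same features of $u_0$ as the constant in [W]. When \eqref{curl} does hold, a second short argument removes the dependence on $u_0$ altogether. In [W] this is done only for gradient fields $B$.

\begin{thm}\label{second}
Assume \eqref{curl}. There is a constant $\Lambda$, depending only on $n$, $D$, $K$, $\|B\|_{C^2}$ and $\|c\|_{C^1}$, such that \eqref{gap} holds with $M=\sqrt{2\Lambda D}$ and $\sigma=\max\{8\Lambda,\;10^8/D^3\}$.
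\end{thm}

Most of [W] is devoted to a modulus of expansion for the vector field $Y=-\nabla\log u_0+\frac12B$ that is built from the first eigenfunction of \eqref{SL}. This takes a differential equation for $Y$, a dyadic analysis at the boundary, and the asymptotics of a Riccati equation. The parabolic comparison theorem of [AC] then gives the gap. Our observation is that a \emph{constant} modulus is enough, and that Taylor's formula supplies one: $Y$ differs by a bounded field from the monotone field $-\nabla\log\rho$. The gap then follows from one application of the maximum principle, and all we need to know about \eqref{SL} is that its gap is small when $\sigma$ is large. The proof of Theorem \ref{main} occupies Sections 1 and 2. Section 3 is needed only for Theorem \ref{second}.

Several ingredients are borrowed. The quotient of eigenfunctions is used as in [SWYY]. Proposition \ref{prop:gap} is a variant, for complex eigenvalues, of the argument in [N1, Section 5]. The operator $P$ below is implicit in [AC]. It generates the reflection coupling of [LR], which was applied to spectral gaps in [CW] and [GLL]. In Lemma \ref{lem:max} we avoid the boundary by the penalization familiar from the Omori--Yau maximum principle. This is the analytic counterpart of the fact, used in [GLL], that the ground state diffusion never reaches $\partial\Omega$.

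\section{\bf The two-point method}

We take for granted the standard facts that Dirichlet eigenfunctions lie in $C^2(\bar\Omega)\cap C^3(\Omega)$ and that $u_0$ has positive inward normal derivative on $\partial\Omega$ (Schauder theory and Hopf's lemma, see [GT]). Let $\nu$ be the inward unit normal at $p\in\partial\Omega$. If $f\in C^2(\bar\Omega)$ vanishes on $\partial\Omega$, then for small $t>0$
\begin{equation}\label{quot}
\frac f\rho(p+t\nu)=\int_0^1\nabla f(p+\tau t\nu)\cdot\nu\,d\tau .
\end{equation}
So $f/\rho$ extends to a $C^1$ function on a closed collar of $\partial\Omega$, and for $f=u_0$ the extension is positive. In particular the constant \eqref{M} is finite.

Let $u$ be an eigenfunction with eigenvalue $\lambda\ne\lambda_0$. The function $z=u/u_0$ is not constant, and by \eqref{quot} it is continuous on $\bar\Omega$. Put
\[
Y=-\nabla\log u_0+\tfrac12B,\qquad A=\Delta-2Y\cdot\nabla .
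\]
The product rule gives $L(u_0f)=u_0(Af-\lambda_0f)$. From this and the equation for $u_0$,
\begin{equation}\label{A}
Az=-(\lambda-\lambda_0)z,\qquad A\log u_0=|\nabla\log u_0|^2+c-\lambda_0 .
\end{equation}

On $\Sigma=\{(x,y)\in\Omega\times\Omega:x\ne y\}$ define
\[
r=|y-x|,\qquad \xi=\frac{y-x}{r},\qquad F=\big(Y(y)-Y(x)\big)\cdot\xi .
\]
At a given point of $\Sigma$ take an orthonormal basis $e_1,\dots,e_{n-1}$ of $\xi^\perp$. Set $E_i=(e_i,e_i)$ for $i<n$ and $E_n=(-\xi,\xi)$, and define
\[
P\Phi=\sum_{i=1}^n\nabla^2\Phi(E_i,E_i)-2Y(x)\cdot\nabla_x\Phi-2Y(y)\cdot\nabla_y\Phi .
\]
Clearly $P\Phi\le0$ at a local maximum of $\Phi$. The distance $r$ is constant in the directions $E_i$, $i<n$, and grows linearly at rate $2$ in the direction $E_n$. Therefore
\begin{equation}\label{P}
P\big(f(x)+g(y)\big)=Af(x)+Ag(y),\qquad P\big(h(r)\big)=4h''(r)-2Fh'(r).
\end{equation}

\begin{lem}\label{lem:max}
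Let $\Phi:\Sigma\to\R$ be continuous, bounded above, and $C^2$ where it is positive. Suppose that $\limsup_{r\to0}\Phi\le0<\sup\Phi$. Then $\inf_{\{\Phi>0\}}P\Phi\le0$.
\end{lem}

\begin{proof}
Scale $u_0$ so that $u_0\le1$, and let
\[
\Phi_\varepsilon=\Phi+\varepsilon\log u_0(x)+\varepsilon\log u_0(y)\le\Phi .
\]
For small $\varepsilon>0$ the supremum of $\Phi_\varepsilon$ is positive. A maximizing sequence stays away from the diagonal by hypothesis. It also stays away from the boundary of $\Omega\times\Omega$, where $\Phi_\varepsilon\to-\infty$. So the supremum is attained at a point of $\Sigma$, and $\Phi>0$ there. At this point \eqref{A} and \eqref{P} give
\[
0\ge P\Phi_\varepsilon\ge P\Phi+2\varepsilon(\min c-\lambda_0).
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{prop:gap}
If $M\ge0$ is any constant such that $F\ge-M$ on $\Sigma$, then $\Real\lambda-\lambda_0>D^{-2}e^{-MD/2}$.
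\end{prop}

\begin{proof}
Write $\gamma=\Real\lambda-\lambda_0$ and $Z=z(y)-z(x)$, and scale $u$ so that $\sup|Z|=1$. Let
\[
\Phi=|Z|-1+e^{-kr},\qquad k=\frac M2+\frac1D .
\]
Then $\sup\Phi\ge e^{-kD}>0$, and $\Phi\to0$ as $r\to0$ because $z$ is uniformly continuous. Where $\Phi>0$ we have $Z\neq0$, so $\Phi$ is $C^2$ there.

Fix a point with $\Phi>0$, and a complex number $\alpha$ with $|\alpha|=1$ and $\alpha Z>0$ at that point. The function $\Real(\alpha Z)-|Z|$ has a maximum there, so by \eqref{A} and \eqref{P}
\[
P|Z|\ge\Real(\alpha PZ)=-\gamma|Z|\ge-\max(\gamma,0).
\]
Also
\[
Pe^{-kr}=2k(2k+F)e^{-kr}\ge\frac{4k}{D}\,e^{-kD}\ge\frac4e\,D^{-2}e^{-MD/2}.
\]
Lemma \ref{lem:max} now gives $\max(\gamma,0)\ge\frac4eD^{-2}e^{-MD/2}$, and $4>e$.
\end{proof}

\section{\bf Proof of the gap theorem}

\subsection{A lower bound for the expansion of the drift}

\begin{lem}\label{lem:taylor}
With $M$ as in \eqref{M}, we have $F\ge-M$ on $\Sigma$.
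\end{lem}

\begin{proof}
For each $x\in\Omega$ choose a nearest boundary point $p$. Then $x=p+\rho(x)\nu$, where $\nu$ is the inward unit normal at $p$. Set $N(x)=\nu/\rho(x)$. Since $\Omega$ lies on one side of its tangent plane at $p$, every $y\in\Omega$ satisfies $\rho(y)\le(y-p)\cdot\nu=\rho(x)+(y-x)\cdot\nu$. That is,
\[
N(x)\cdot(y-x)\ge\frac{\rho(y)}{\rho(x)}-1 .
\]
Exchange $x$ and $y$, add, and use $t+t^{-1}\ge2$. The result is $(N(x)-N(y))\cdot\xi\ge0$. Hence, with $W=Y+N$,
\begin{equation}\label{W}
F\ge-|W(y)-W(x)| .
\end{equation}

It remains to show that $|W|\le M/2$. Let $H=\sup|\nabla^2u_0|$ and $\rho=\rho(x)$. Since $u_0$ vanishes on $\partial\Omega$, we have $\nabla u_0(p)=a\nu$ for some number $a$. Taylor's formula on the segment from $p$ to $x$ gives
\[
|\nabla u_0(x)-a\nu|\le H\rho,\qquad|u_0(x)-a\rho|\le\tfrac12H\rho^2 .
\]
Eliminating $a$, we get $|u_0(x)\nu-\rho\nabla u_0(x)|\le\frac32H\rho^2$. Division by $\rho\,u_0(x)$ yields $|N-\nabla\log u_0|\le\frac32H\rho/u_0$. Adding $\frac12|B|$ gives $|W|\le M/2$.
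\end{proof}

\subsection{The gap of the Sturm-Liouville problem}

The potential $-\sigma|s|$ has a well at each end of the interval, so the usual test function for a double well applies.

\begin{lem}\label{lem:SL}
If $\sigma D^3\ge10^8$, then $0<\mu_1-\mu_0\le D^{-2}\exp\big(-\frac14\sqrt{\sigma D^3}\big)$.
\end{lem}

\begin{proof}
By scaling we may take $D=1$. The eigenvalues of \eqref{SL} are simple, and the first eigenfunction $w$ is positive and even. Inserting a sine arch supported on $[0.49,0.5]$ in the Rayleigh quotient gives $\mu_0\le10^4\pi^2-0.49\,\sigma\le-0.489\,\sigma$. So on $[0,0.33]$
\[
w''=(-\mu_0-\sigma s)w\ge0.159\,\sigma w\ge k^2w,\qquad k=0.398\sqrt\sigma .
\]
As $w'(0)=0$, we have $w'\ge0$ on this interval. Comparison with the equation $v''=k^2v$ then gives $w(s+0.32)\ge\cosh(0.32\,k)\,w(s)$ for $0\le s\le0.01$.

Let $f$ be the odd function equal to $\min(100s,1)$ for $s\ge0$. Then $fw$ is orthogonal to $w$. Its Rayleigh quotient gives, after an integration by parts,
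\[
\mu_1-\mu_0\le\frac{\int (f')^2w^2}{\int f^2w^2}
\le\frac{10^4\int_0^{0.01}w^2}{\int_{0.32}^{0.33}w^2}
\le4\cdot10^4\,e^{-0.64k}.
\]
Finally, $0.64\,k\ge0.254\sqrt\sigma\ge\frac14\sqrt\sigma+40$, and $4\cdot10^4<e^{40}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality in \eqref{gap} follows from Lemma \ref{lem:taylor} and Proposition \ref{prop:gap}. The other two follow from Lemma \ref{lem:SL}, because $\frac14\sqrt{\sigma D^3}\ge MD/2$.
\end{proof}

\subsection{The dependence on $u_0$}

In [W, Section 2] the dependence of $\sigma$ on $u_0$ is made precise in terms of three numbers besides $D$. They are $\|\nabla u_0\|_{C^1}$, half the least critical value of $u_0$, denoted $\delta_0$, and $\theta_0=\inf_{\{u_0<\delta_0\}}|\nabla u_0|$. These numbers also control \eqref{M}, since
\[
\rho/u_0\le\max\{D/\delta_0,\;1/\theta_0\}.
\]
This is clear where $u_0\ge\delta_0$. If $u_0(x)<\delta_0$, then $u_0$ decreases at rate at least $\theta_0$ along the unit speed path of steepest descent from $x$. That path therefore reaches $\partial\Omega$ within length $u_0(x)/\theta_0$.

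\section{\bf Special case: drifts whose curl vanishes at the boundary}

We now assume \eqref{curl} and bound $F$ from below using only the coefficients. The starting point is the equation for $Y$ found in [W], which we rederive. Set
\[
U^{ij}=\partial_jb^i-\partial_ib^j,\qquad V=\nabla\big(c+\tfrac14|B|^2\big)-\tfrac12\Delta B .
\]
We take $|d\beta|$ to be the operator norm of $U$; other conventions change $K$ by a dimensional factor. The equation for $u_0$ can be written as
\[
-\Delta\log u_0=|Y|^2-\tfrac14|B|^2+\lambda_0-c .
\]
Differentiate in $x_j$ and use $\partial_jY^i=\partial_iY^j+\frac12U^{ij}$ to obtain
\begin{equation}\label{G}
AY^j=G^j,\qquad\text{where } G^j=\sum_iY^iU^{ij}-V^j .
\end{equation}

The next proposition rests on the two-point computation of [AC], [N1] and [W], arranged as in [GLL]. Lemma \ref{lem:max} takes the place of the boundary asymptotics, and a square root takes the place of the Riccati solution.

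\begin{prop}\label{prop:F}
If $\Lambda\ge0$ and $(G(y)-G(x))\cdot\xi\le2\Lambda$ on $\Sigma$, then $F\ge-\sqrt{2\Lambda D}$.
\end{prop}

\begin{proof}
The vector $\xi$ is constant in each direction $E_i$. Its derivative in the direction $(Y(x),Y(y))$ is $T/r$, where $T$ is the component of $Y(y)-Y(x)$ orthogonal to $\xi$. So by \eqref{G}
\[
PF=\big(G(y)-G(x)\big)\cdot\xi-2|T|^2/r\le2\Lambda .
\]
Take $\Lambda'>\Lambda$, and let $\psi(r)=\sqrt{2\Lambda'(D-r)}$ and $\Phi=-F-\psi(r)$. On $\Sigma$ we have $r<D$, $\psi'<0$, $\psi''<0$ and $\psi\psi'=-\Lambda'$.

By Lemma \ref{lem:taylor}, $\Phi$ is bounded above. On a collar of $\partial\Omega$ the field $W$ in \eqref{W} equals $\frac12B-\nabla\log(u_0/\rho)$, which is uniformly continuous by \eqref{quot}. On compact subsets of $\Omega$ the field $Y$ is uniformly continuous. Together these give $\liminf_{r\to0}F\ge0$, and so $\limsup_{r\to0}\Phi\le0$.

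Wherever $\Phi>0$ we have $F<-\psi$, and hence
\[
P\Phi\ge-2\Lambda-4\psi''+2F\psi'\ge-2\Lambda-2\psi\psi'=2(\Lambda'-\Lambda)>0 .
\]
By Lemma \ref{lem:max}, $\Phi$ is nowhere positive. Let $\Lambda'\to\Lambda$.
\end{proof}

\begin{lem}\label{lem:harnack}
We have $\rho\,|\nabla\log u_0|\le C$, where $C$ depends only on $n$, $D$, $\sup|B|$ and $\sup|c|$.
\end{lem}

\begin{proof}
Fix $x_0\in\Omega$ and let $R=\rho(x_0)/2$. Evaluating the equation at a maximum of $u_0$ shows that $\lambda_0\ge\min c$. For an upper bound we use the barrier of [BNV]. Let $q=R^2-|x-x_0|^2$ and $m=n+2+D\sup|B|$. The function $q^2/u_0$ has a maximum in the open ball $\{q>0\}$. At that point $A(q^2/u_0)\le0$, that is, $L(q^2)\le-\lambda_0q^2$. Thus, at the same point,
\[
(\lambda_0-c)q^2\le-\Delta(q^2)+B\cdot\nabla(q^2)\le4mq-8R^2\le\frac{m^2q^2}{2R^2}.
\]
So $\lambda_0\le\max c+m^2/(2R^2)$.

It follows that $v(x)=u_0(x_0+Rx)$ is a positive solution in the unit ball of an equation $\Delta v-\tilde B\cdot\nabla v-\tilde cv=0$, with $|\tilde B|\le D\sup|B|$ and $|\tilde c|\le2D^2\sup|c|+m^2/2$. For such solutions the interior gradient estimate and Harnack's inequality [GT, Theorems 8.32 and 8.20] give
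\[
|\nabla v(0)|\le C_1\sup_{|x|<1/5}v\le C_2\,v(0),
\]
with constants depending only on $n$ and the bounds for $\tilde B$ and $\tilde c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By \eqref{curl} and Lemma \ref{lem:harnack},
\[
|G|\le K\rho|Y|+|V|\le K\big(C+\tfrac12D\sup|B|\big)+\sup|V| .
\]
Call the right side $\Lambda$. Proposition \ref{prop:F} gives $F\ge-M$ with $M=\sqrt{2\Lambda D}$. Since $4M^2/D=8\Lambda$, Proposition \ref{prop:gap} and Lemma \ref{lem:SL} give \eqref{gap} as before.
\end{proof}

\section{\bf General remarks}

The proof in [W] ends with the choice $\sigma=\max(\sigma_2,8\Lambda)$. There $\sigma_2$ is an unspecified large constant depending on $D$, and $\Lambda$ is the sum of a bound for $|Y||U|$ and a nonnegative upper bound for $-\frac12(V(y)-V(x))\cdot\xi$. This $\Lambda$ satisfies the hypothesis of Proposition \ref{prop:F}. So we also recover that form of $\sigma$, with the threshold $10^8/D^3$, and Lemma \ref{lem:harnack} is not needed for this.

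Propositions \ref{prop:gap} and \ref{prop:F} give $\Real\lambda-\lambda_0>D^{-2}\exp(-\sqrt{\Lambda D^3/2})$. The exponent has the right order as $\Lambda\to\infty$. To see this, take $n=1$, $\Omega=(-\frac D2,\frac D2)$, $B=0$ and $c(s)=-\Lambda\sqrt{s^2+\varepsilon^2}$, so that $|G|\le\Lambda$. As $\varepsilon\to0$ the gap tends to that of \eqref{SL} with $\sigma=\Lambda$. By Lemma \ref{lem:SL} this is at most $D^{-2}\exp(-\frac14\sqrt{\Lambda D^3})$ for large $\Lambda$.

Our constants are not sharp, and when $\Lambda=0$ they do not give $3\pi^2/D^2$. That value appears in the second theorem of [W], where $B=\nabla\phi$ and $Q=c-\frac12\Delta\phi+\frac14|\nabla\phi|^2$ is convex. In that case it follows directly from [AC], because the substitution $u=e^{\phi/2}v$ turns $L$ into $\Delta-Q$.

\end{document}
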